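# Information Criteria for Markov Random Fields without a Bound on the Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neighborhood of a Markov random field on $\mathbb Z^d$ can be estimated from one realization on a finite region $\Lambda$ by minimizing the pseudo-Bayesian information criterion (PIC). Csiszár and Talata proved strong consistency when the candidates have radius $o(\log^{1/(2d)}|\Lambda|)$, and asked whether this restriction can be relaxed or dropped. We show that it can be dropped: the radius may be comparable to the side length of the sample. The result allows phase transitions and non-stationary fields, and the true neighborhood may itself spread out as the sample grows. We determine the critical multiple of the penalty below which consistency fails. We also give an extended criterion in which $\log|\Lambda|$ is replaced by any sublinear sequence growing faster than $\log\log|\Lambda|$. The proof combines the counting argument behind the extended BIC with a new deviation bound for the maximized pseudo-likelihood.

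## 1 Introduction

We study model selection for a Markov random field that is observed only once. Such a field assigns to each site $i\in\mathbb Z^d$ a letter $X_i$ from an alphabet of size $a\ge2$. The conditional law of $X_i$ given all other letters is a fixed positive function of the letters on $i+\Gamma_0$, where $\Gamma_0$ is a finite symmetric set of offsets. The task is to recover the smallest such $\Gamma_0$ from the letters in a finite region $\Lambda_n$.

The likelihood is intractable, and the conditional laws need not determine the joint law. It is therefore customary to use Besag's pseudo-likelihood [1, 2]. We consider the criterion
$$
\mathrm{PIC}_\gamma(\Gamma)=-\ell_n(\Gamma)+a^{|\Gamma|}\lambda_n+\gamma\,(a^{|\Gamma|}-1)\log\rho(\Gamma). \tag{1}
$$
Here $\ell_n(\Gamma)$ is the maximized log-pseudo-likelihood, $\rho(\Gamma)$ is the number of sites in the smallest centered cube containing $\Gamma$, and $\gamma\ge0$. The choice $\gamma=0$, $\lambda_n=\log|\Lambda_n|$ gives the PIC of Csiszár and Talata [3].

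Ji and Seymour [4] proved weak consistency of penalized pseudo-likelihood over a fixed finite list of candidates. Csiszár and Talata proved strong consistency of PIC, with the penalty multiplied by any $c>0$, over candidates of radius $o(\log^{1/(2d)}|\Lambda_n|)$. For Markov chains, BIC needs no restriction on the order [5, 6]. This led them to ask whether their bound can be raised to $o(\log^{1/d}|\Lambda_n|)$ or removed altogether, a question they left open even for $d=1$. To our knowledge it has remained open. Later work treats variable neighborhoods of logarithmic radius [7], a different estimator that is faster to compute [8], and parameter estimation for Ising models from one sample [9].

The Main Theorem in Section 2 answers the question, with three consequences.

- PIC is strongly consistent without a bound on the radius. One needs only enough sites at which all candidates can be evaluated.
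- If the candidates range over $|\Lambda_n|^{\beta+o(1)}$ offsets, the penalty may be multiplied by any $c>2\beta/(a^2-1)$. Section 3 shows that this threshold is exact.
- If $\gamma>2/(a^2-1)$, then $\lambda_n$ need only grow faster than $\log\log|\Lambda_n|$. For Markov chains, $\log\log$ penalties are studied in [10].

The plan of the proof comes from Foygel and Drton's analysis [11] of the extended BIC of Chen and Chen [12]. They bound the gain of each overfitted graph by a chi-square variable, count the graphs with $m$ extra edges, and make the penalty exceed the logarithm of that count. Here a pair of offsets $\pm v$ plays the role of an edge. For small neighborhoods, Besag's coding method [1] supplies the chi-square type bound. For large ones it loses a factor $|\Gamma|$, which can use up the whole factor $\log|\Lambda_n|$ in the penalty. Theorem 5 reduces this loss to $\log|\Gamma|$, without any mixing assumption.

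## 2 Consistency of the criterion for Markov random fields

### 2.1 Notation and definitions

Let $A$ be the alphabet. A *template* is a finite set $S\subset\mathbb Z^d\setminus\{0\}$. Its radius is $r(S)=\max_{v\in S}\|v\|_\infty$, with $r(\emptyset)=0$, and $\rho(S)=(2r(S)+1)^d$. A *neighborhood* is a template with $S=-S$. We assume that, for every site $i$,
$$
P(X_i=b\mid X_j,\ j\ne i)=q(b\mid X_{i+\Gamma_0})\ge q_0>0,
$$
where $\Gamma_0$ is the smallest neighborhood for which this holds, and $|\Gamma_0|\le s_0$. Nothing else is assumed about $P$. For $S\supseteq\Gamma_0$ and $w\in A^S$, we write $q(b\mid w)$ for $q(b\mid w_{\Gamma_0})$.

The *influence* of a pair $\pm v$ in $\Gamma_0$ is the largest change in a value $q(b\mid w)$ caused by altering one of the coordinates $w_v,w_{-v}$. Let $\theta_0$ be the smallest influence, with $\theta_0=1$ if $\Gamma_0=\emptyset$. By minimality of $\Gamma_0$, we have $\theta_0>0$.

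For a finite set $W$ of sites and $w\in A^S$, let $N_W(w)$ count the sites $i\in W$ with *context* $X_{i+S}=w$. Let $N_W(w,b)$ count those that also have $X_i=b$. Define
$$
\ell_W(S)=\sum_{w,b}N_W(w,b)\log\frac{N_W(w,b)}{N_W(w)} .
$$
This is the maximum of $\sum_{i\in W}\log K(X_i\mid X_{i+S})$ over all probability kernels $K$. In particular, it is nonpositive and nondecreasing in $S$.

The candidates at stage $n$ are all neighborhoods of radius at most $r_n$, where $r_n\ge1$. As in [3], they are compared on a common window,
$$
W_n=\{i:\ i+\{-r_n,\dots,r_n\}^d\subseteq\Lambda_n\}.
$$
Put $\ell_n=\ell_{W_n}$, $N_n=|W_n|$ and $\rho_n=(2r_n+1)^d$. If the window is nonempty, then $\rho_n\le|\Lambda_n|$. A *chain* is a family of sets totally ordered by inclusion.

### 2.2 Main result

We impose the following conditions, where $\kappa$ is a constant:
$$
\left\{\begin{array}{l}
N_n\to\infty,\qquad \log|\Lambda_n|=O(\log N_n),\\[2pt]
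\text{for large }M,\text{ the windows with }N_n\le M\text{ lie in at most }(\log M)^\kappa\text{ chains},\\[2pt]
\lambda_n/\log\log N_n\to\infty,\\[2pt]
\gamma+\liminf_n\lambda_n/\log\rho_n>c_*:=2/(a^2-1).
\end{array}\right. \tag{2}
$$

The first line is much weaker than the assumption $N_n/|\Lambda_n|\to1$ of [3]. The second holds for concentric cubes with arbitrary $r_n$. It also holds for arbitrary increasing regions if $r_n$ is at most polylogarithmic in $|\Lambda_n|$, or is always a power of two, because windows with the same $r_n$ form a chain. It is used only to treat many values of $n$ at once.

The last two lines are automatic for PIC, since $\log|\Lambda_n|\ge\log\rho_n$ and $c_*\le2/3$.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d,a,s_0,q_0$ and the quantities in (2). They do not depend on $r(\Gamma_0)$ or $\theta_0$. We say that a statement holds *with high probability* if, for every $M\ge2$, with probability at least $1-C/\log M$ it holds simultaneously for all $n$ with $N_n\ge M$ and $r_n\ge r(\Gamma_0)$.

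**Main Theorem.** *Assume (2). With high probability, $\Gamma_0$ is the unique minimizer of $\mathrm{PIC}_\gamma$ among neighborhoods of radius at most $r_n$, whenever*
$$
\theta_0^2N_n\ge C(\lambda_n+\log^2N_n). \tag{3}
$$
*In particular, if the field is fixed, $r_n\to\infty$ and $\lambda_n=o(N_n)$, then almost surely the minimizer equals $\Gamma_0$ for all large $n$.*

For example, PIC on the cubes $\{-n,\dots,n\}^d$ is strongly consistent with $r_n=\lfloor n/2\rfloor$, and even with $r_n=\lfloor n-\sqrt n\rfloor$.

Two comparisons give the theorem. The first shows that omitting a true offset has a cost linear in $N_n$, whichever other offsets are included.

**Theorem 1.** *Assume (2). With high probability, every candidate $\Gamma\not\supseteq\Gamma_0$ satisfies*
$$
\ell_n(\Gamma)-\ell_n(\Gamma_0)\le-c\,\theta_0^2N_n+Ca^{|\Gamma|}\log\log N_n+C\log^2N_n .
$$

The second bounds the gain from superfluous offsets.

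**Theorem 2.** *Assume (2), fix $\varepsilon>0$, and let the constants depend also on $\varepsilon$. With high probability, every candidate $\Gamma\supsetneq\Gamma_0$ satisfies*
$$
\ell_n(\Gamma)-\ell_n(\Gamma_0)\le\big(a^{|\Gamma|}-a^{|\Gamma_0|}\big)\big(C\log\log N_n+(1+\varepsilon)c_*\log\rho(\Gamma)\big).
$$

*Proof of the Main Theorem.* By enlarging $C$, we may assume that $M$, and hence $n$, is large. By (2), there is $\varepsilon\in(0,1)$ with $\gamma+(1-\varepsilon)\lambda_n/\log\rho_n\ge(1+\varepsilon)c_*$ for large $n$. Work on the event where Theorems 1 and 2 both apply.

If $\Gamma\not\supseteq\Gamma_0$, then $\mathrm{PIC}_\gamma(\Gamma)-\mathrm{PIC}_\gamma(\Gamma_0)$ is at least
$$
c\,\theta_0^2N_n+a^{|\Gamma|}(\lambda_n-C\log\log N_n)-C\log^2N_n-a^{s_0}(\lambda_n+\gamma\log\rho_n).
$$
This is positive by (2) and (3).

If $\Gamma\supsetneq\Gamma_0$, then $\rho(\Gamma_0)\le\rho(\Gamma)\le\rho_n$. The penalties therefore differ by at least
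$$
\big(a^{|\Gamma|}-a^{|\Gamma_0|}\big)\big(\lambda_n+\gamma\log\rho(\Gamma)\big)\ge\big(a^{|\Gamma|}-a^{|\Gamma_0|}\big)\big(\varepsilon\lambda_n+(1+\varepsilon)c_*\log\rho(\Gamma)\big),
$$
which exceeds the gain in Theorem 2. Letting $M\to\infty$ gives the almost sure statement. ∎

Theorems 1 and 2 are proved in Section 5.

## 3 Sharpness of the penalty

Independent noise already shows that $c_*$ cannot be lowered.

**Theorem 3.** *Let the $X_i$ be independent and uniform on $A$, so that $\Gamma_0=\emptyset$. Let $\Lambda_n=\{-n,\dots,n\}^d$, $r_n\to\infty$ and $r_n\le n/2$. If*
$$
\gamma+\limsup_n\lambda_n/\log\rho_n<c_*,
$$
*then, with probability tending to one, some candidate $\{v,-v\}$ has a smaller value of $\mathrm{PIC}_\gamma$ than $\Gamma_0$.*

The proof is in the Appendix. The constant has a simple origin. The largest of about $\rho_n$ squared standardized autocorrelations is close to $2\log\rho_n$; for binary sequences, compare [13]. A likelihood would gain half of this amount. The pseudo-likelihood counts each pair of sites twice and gains all of it.

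Take $r_n=n^{\beta+o(1)}\le n/2$ and the penalty $c\,a^{|\Gamma|}\log|\Lambda_n|$. The estimator is then strongly consistent for every field if $c>2\beta/(a^2-1)$. It is not even weakly consistent if $c<2\beta/(a^2-1)$. Thus the freedom in [3] to choose any $c>0$ extends to all radii $n^{o(1)}$ and ends at polynomial radii.

## 4 Discussion

The restriction on the radius in [3] is unnecessary for PIC. A wide search does have a cost, namely the logarithm of the number of offsets examined, and the original penalty is large enough to pay it. The criterion with $\gamma>c_*$ charges this cost according to the radius of each candidate, which allows a much smaller $\lambda_n$. Since the constants do not involve $r(\Gamma_0)$, the Main Theorem also covers true interactions whose range is comparable to the sample.

We have not decided the boundary case between the Main Theorem and Theorem 3, and we use positivity of $q$ throughout. The results concern the exact minimizer of (1). Computing it efficiently, a separate question raised in [3], is not addressed here.

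## 5 Proofs

### 5.1 Preliminaries

For a template $S$, write $\sigma=|S|+1$. When $S\supseteq\Gamma_0$, define the gain and the residuals by
$$
G_W(S)=\ell_W(S)-\sum_{i\in W}\log q(X_i\mid X_{i+\Gamma_0}),\qquad D_W(w,b)=N_W(w,b)-e_W(w,b),
$$
where $e_W(w,b)=q(b\mid w)N_W(w)$. Then $0\le G_W(S)\le|W|\log(1/q_0)$. Being a maximum of sums over $W$, the gain is subadditive under partitions of $W$. With $\psi(x)=(1+x)\log(1+x)-x\le x^2$, we have
$$
G_W(S)=\sum_{w,b}e_W(w,b)\,\psi\!\left(\frac{D_W(w,b)}{e_W(w,b)}\right)\le\frac1{q_0}\sum_{w,b}\frac{D_W(w,b)^2}{N_W(w)} . \tag{4}
$$
Terms with $N_W(w)=0$ are always read as zero.

Call a set of sites *$S$-free* if no two of them differ by an element of $S$. Greedy coloring in lexicographic order splits any finite set into $|S|+1$ such classes, and into $|S|/2+1$ if $S=-S$. Empty classes are allowed.

Let $V$ be finite and $\Gamma_0$-free. Given the letters outside $V$, those in $V$ are independent with laws $q(\cdot\mid X_{i+\Gamma_0})$. This is the basis of the coding method [1]. We combine classes by Hölder's inequality, as in [14].

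We use two published inequalities. First, Agrawal [15] proves that the empirical distribution $\hat p$ of $k$ independent draws from a law $p$ on $a$ letters satisfies
$$
E\exp\{uk\,\mathrm{KL}(\hat p\,\|\,p)\}\le(1-u)^{-(a-1)},\qquad0\le u<1. \tag{5}
$$

Second, let $Z$ be a function of finitely many independent variables. Let $Z^{(j)}$ be its value when the $j$th variable is replaced by an independent copy. Put $V^+=\sum_jE'(Z-Z^{(j)})_+^2$, where $E'$ integrates over the copies. Boucheron, Bousquet, Lugosi and Massart [16, Theorem 2] prove
$$
\|(Z-EZ)_+\|_p\le\sqrt{3p\,\|V^+\|_{p/2}},\qquad p\ge2. \tag{6}
$$

The next two lemmas are proved in the Appendix.

**Lemma 1.** *Let $V$ be finite, $S$ a template, $w\in A^S$ and $\mu=q_0^{|S|}|V|/\sigma^2$. Then $P\{N_V(w)<\mu/2\}\le e^{-\mu/8}$. If $S\supseteq\Gamma_0$, then also*
$$
P\{|D_V(w,b)|>\sigma x\sqrt{|V|}\}\le2\sigma e^{-2x^2},\qquad x>0 .
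$$

**Lemma 2.** *Let $S\supseteq\Gamma_0$ and $V\subseteq W$, and suppose $N_V(w)>0$ for all $w$. For every $\varepsilon>0$,*
$$
G_W(S)\le(1+\varepsilon)G_V(S)+C_\varepsilon\sum_{w,b}\frac{D_{W\setminus V}(w,b)^2}{N_V(w)},
$$
*where $C_\varepsilon$ depends only on $\varepsilon$ and $q_0$.*

### 5.2 Non-asymptotic bounds on the gain

The first bound has the tail exponent needed for the constant $c_*$.

**Theorem 4.** *Let $\Gamma\supseteq\Gamma_0$ be a neighborhood and $\chi=|\Gamma|/2+1$. For every finite $W$ and all $\varepsilon,t>0$,*
$$
P\{G_W(\Gamma)>(1+\varepsilon)\chi t\}\le(1+1/\varepsilon)^{(a-1)a^{|\Gamma|}}e^{-t}.
$$

*Proof.* Split $W$ into $\chi$ classes that are $\Gamma$-free. Given the letters outside a class $V$, all contexts in $V$ are fixed. Hence $G_V(\Gamma)$ is a sum of at most $a^{|\Gamma|}$ independent statistics of the kind in (5). Subadditivity and Hölder's inequality give
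$$
E\exp\{uG_W(\Gamma)/\chi\}\le(1-u)^{-(a-1)a^{|\Gamma|}} .
$$
Apply Markov's inequality with $u=1/(1+\varepsilon)$. ∎

This bound is informative only above the level $|\Gamma|a^{|\Gamma|}$. To get below it, we color with respect to $\Gamma_0$ alone and leave the contexts random.

**Theorem 5.** *For every finite $W$, every template $S\supseteq\Gamma_0$ and every $t\ge2$,*
$$
P\big\{G_W(S)>C\big(a^{|S|}\log(\sigma+1)+\sigma^3t\big)\big\}\le e^{-t},
$$
*where $C$ depends only on $q_0$ and $s_0$.*

*Proof.* It suffices to prove
$$
\|G_W(S)\|_p\le C\big(a^{|S|}\log(\sigma+1)+\sigma^3p\big),\qquad p\ge2, \tag{7}
$$
and to apply Markov's inequality with $p=t$. By subadditivity and Minkowski's inequality, we may assume that $W$ is $\Gamma_0$-free. Condition on the letters outside $W$. The remaining letters are independent, and each takes any given value with probability at most $1-q_0$. All bounds below are uniform in the conditioning.

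Fix $b\in A$ and drop the subscript $W$. Put
$$
\omega_i=X_{i+S},\qquad\xi_i=\mathbf 1\{X_i=b\}-q(b\mid X_{i+\Gamma_0}),\qquad f(w)=\frac{D(w,b)}{N(w)}\in[-1,1].
$$
The variable $\xi_i$ is centered and depends only on $X_i$. By (4), and since $a\le1/q_0$, it is enough to prove (7) for
$$
Z=\sum_w\frac{D(w,b)^2}{N(w)}=\sum_{i\in W}\xi_if(\omega_i)=\sum_{i\in W}f(\omega_i)^2 .
$$

*Step 1: the mean.* We remove the dependence on one letter at a time, in the spirit of Chatterjee's variance bound for pseudo-likelihood scores [17]. Fix $w$, and let $J_i=\mathbf 1\{\omega_i=w\}$. For $i\in W$ define
$$
O_i=\sum_{j\in W\cap(i-S)}J_j,\qquad N^i=1+{\sum_j}'J_j,\qquad D^i={\sum_j}'J_j\xi_j ,
$$
where $\sum'$ runs over $j\in W$ with $j\ne i$ and $j\notin i-S$. None of $J_i,N^i,D^i$ depends on $X_i$, so $E[J_i\xi_iD^i/N^i]=0$.

When $J_i=1$, we have $N(w)=N^i+O_i$ and $|D(w,b)-D^i|\le1+O_i$. Since $|D^i|\le N^i$, this gives $|f(w)-D^i/N^i|\le(1+2O_i)/N(w)$. Therefore
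$$
E\frac{D(w,b)^2}{N(w)}=\sum_iE\Big[J_i\xi_i\Big(f(w)-\frac{D^i}{N^i}\Big)\Big]\le1+2\sum_{\substack{i,j\in W\\ i-j\in S}}E\frac{J_iJ_j}{N(w)} . \tag{8}
$$

Choose a positive integer $k\le C\log(\sigma+1)$ with $\sigma(1+\sigma^2)(1-q_0)^k\le1$. Since $1/a\le1-q_0$, we also have $\sigma a^{-k}\le1$. Let $F_j=W\cap(j+S)$. We divide the pairs in (8) into three groups.

(i) *Pairs with $|F_j|<2k$.* Since $i\in F_j$, each $j$ occurs in fewer than $2k$ such pairs. As $\sum_jJ_j=N(w)$, they contribute at most $2k$ to the sum.

(ii) *Other pairs for which $F=F_j\setminus(i+S)$ has at least $k$ sites.* Condition on the letters outside $F$. This determines $J_i$, while $J_j=1$ has probability at most $(1-q_0)^k$. At most $\sigma^2$ contexts involve a site of $F$. So, if $J_i=1$, the count $N(w)\ge1$ varies by a factor of at most $1+\sigma^2$ as $X_F$ varies. Hence
$$
E\frac{J_iJ_j}{N(w)}\le(1+\sigma^2)(1-q_0)^k\,E\frac{J_i}{N(w)} .
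$$
Each $i$ occurs in at most $\sigma$ pairs, so this group contributes at most $1$.

(iii) *The remaining pairs.* Here $|(j+S)\cap(i+S)|\ge k$. With $v=i-j$, the event $J_i=J_j=1$ forces $w_u=w_{u+v}$ for all $u\in S\cap(S-v)$. These are at least $k$ equations, and the edges $\{u,u+v\}$ form a forest. Thus at most a fraction $a^{-k}$ of all $w\in A^S$ satisfy them. For fixed $v$ and $w$, the pairs contribute at most $1$. Summed over $v$ and $w$, this group contributes at most $\sigma a^{-k}a^{|S|}\le a^{|S|}$.

Summing (8) over $w$ now yields
$$
EZ\le(4k+5)a^{|S|}\le Ca^{|S|}\log(\sigma+1). \tag{9}
$$

*Step 2: sensitivity to one letter.* We have
$$
Z=\max_{g:A^S\to\mathbb R}\ \sum_{i\in W}\big(2\xi_ig(\omega_i)-g(\omega_i)^2\big),
$$
with the maximum attained at $f$. Resampling $X_j$ changes only $\xi_j$ and the contexts of sites in $W\cap(j-S)$. Denote the new contexts by $\omega_i^{(j)}$. Bounding $Z^{(j)}$ from below with the original $f$ gives
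$$
Z-Z^{(j)}\le2|f(\omega_j)|+3\sum_{i\in W\cap(j-S)}\big(|f(\omega_i)|+|f(\omega_i^{(j)})|\big).
$$

For $u\in S$, let $W^u=\{i\in W:i+u\in W\}$, and put
$$
\bar N_u(w)=\sum_{i\in W^u}P(\omega_i=w\mid X_l,\ l\ne i+u),\qquad U_u=\sum_w\big(\bar N_u(w)-2N(w)\big)_+ .
$$
Since $f^2\le1$, we have $\sum_wf(w)^2\bar N_u(w)\le2Z+U_u$. The Cauchy–Schwarz inequality then gives
$$
V^+\le18\sigma\Big(\sigma Z+\sum_{u\in S}\sum_wf(w)^2\bar N_u(w)\Big)\le54\sigma^2Z+18\sigma\sum_{u\in S}U_u . \tag{10}
$$

*Step 3: the remainder.* Fix $u\in S$ and a set $\mathcal B\subseteq A^S$. For $i\in W^u$, let $I_i=\mathbf 1\{\omega_i\in\mathcal B\}$ and $\pi_i=E[I_i\mid X_l,\ l\ne i+u]$. Split $W^u$ into $\sigma$ classes that are $((S-u)\setminus\{0\})$-free.

For a class $V$, condition on the letters outside $V+u$. The only random letter in $\omega_i$, for $i\in V$, is then $X_{i+u}$. So the $\pi_i$ are fixed, and the $I_i$ are independent Bernoulli variables with means $\pi_i$. Each satisfies
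$$
E\,e^{\pi_i/2-I_i}\le\exp\{\pi_i/2-\pi_i(1-e^{-1})\}\le1 .
$$
Hölder's inequality gives $E\exp\{\sum_{i\in W^u}(\pi_i-2I_i)/(2\sigma)\}\le1$.

Now $U_u\le\max_{\mathcal B}\sum_{i\in W^u}(\pi_i-2I_i)$, and there are $2^{a^{|S|}}$ choices of $\mathcal B$. Hence $P\{U_u>2\sigma(a^{|S|}+x)\}\le e^{-x}$ for $x\ge0$, and
$$
\|U_u\|_p\le2\sigma(a^{|S|}+p). \tag{11}
$$

Combining (6), (10) and (11), we obtain
$$
\|Z\|_p\le EZ+\sqrt{Cp\sigma^2\|Z\|_p}+\sqrt{Cp\sigma^3(a^{|S|}+p)}\le EZ+\tfrac12\|Z\|_p+a^{|S|}+C\sigma^3p .
$$
As $Z$ is bounded, we may rearrange. With (9), this proves (7). ∎

We next count the competitors and pass to many windows.

**Theorem 6.** *Fix $B\ge1$. Let $M$ be large and $L=\log M$. Let $\mathcal W$ be a family of sets with $M/2<|W|\le M$ that lies in at most $L^\kappa$ chains. The constants below may depend on $B$.*

*(a) With probability at least $1-CL^{-2}$, all $W\in\mathcal W$ and all templates $S\supseteq\Gamma_0$ with $\rho(S)\le M^B$ satisfy*
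$$
G_W(S)\le Ca^{|S|}\log L+C\sigma^4\log\rho(S).
$$

*(b) Fix $s$ and $\varepsilon>0$. There is $C'$ such that, with probability at least $1-C'L^{-2}$, all $W\in\mathcal W$ and all neighborhoods $\Gamma\supsetneq\Gamma_0$ with $|\Gamma|\le s$ and $\rho(\Gamma)\le M^B$ satisfy*
$$
G_W(\Gamma)\le(1+\varepsilon)\big(|\Gamma|/2+1\big)\,m\log\rho(\Gamma)+C'\log L,\qquad m=|\Gamma\setminus\Gamma_0|/2 .
$$

*Proof.* At most $\rho^j$ templates have size $j$ and $\rho(S)=\rho$, so $\sum_S\rho(S)^{-3\sigma}<\infty$. Also $|\mathcal W|\le ML^\kappa$.

If $a^{|S|}>M$, then (a) follows from $G_W(S)\le M\log(1/q_0)$. Otherwise $\log(\sigma+1)\le C\log L$.

If $L^2<a^{|S|}\le M$, apply Theorem 5 to every $W$ with $t=3\sigma\log\rho(S)+2L$. The failure probabilities sum to $O(L^\kappa/M)$. Part (a) follows for these $S$, because $\sigma^3L\le\sigma^3a^{|S|/2}\le Ca^{|S|}$.

It remains to treat the *small* templates, those with $a^{|S|}\le L^2$. For large $M$ they include all neighborhoods in (b). They satisfy $|S|\le3\log L$ and $q_0^{|S|}\ge L^{-\alpha}$, where $\alpha=3\log(1/q_0)$. The number of them with $\rho(S)\le M^B$ is $\exp\{O(L\log L)\}$.

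Put $h=\lceil ML^{-\alpha-5}\rceil$. In each chain, group the sets by the value of $\lfloor|W|/h\rfloor$, and call the smallest member of a group its *checkpoint*. There are at most $2L^{\kappa+\alpha+5}$ checkpoints. Each $W$ contains its checkpoint $V$, and $|W\setminus V|\le h$.

By Lemma 1 with $x=L$ and a union bound, with probability at least $1-L^{-2}$,
$$
N_V(w)\ge\frac{ML^{-\alpha}}{4\sigma^2},\qquad|D_{W\setminus V}(w,b)|\le\sigma L\sqrt h
$$
for all $W$, all these small $S$, and all $w,b$. The sum in Lemma 2 has at most $aL^2$ terms, so it is $O(\sigma^4/L)=o(1)$. Thus, for large $M$,
$$
G_W(S)\le(1+\varepsilon)G_V(S)+1. \tag{12}
$$

For (a), use (12) with $\varepsilon=1$, and apply Theorem 5 at the checkpoints with
$$
t=3\sigma\log\rho(S)+(\kappa+\alpha+7)\log L .
$$

For (b), apply Theorem 4 at the checkpoints with
$$
t=(1+\varepsilon)m\log\rho(\Gamma)+(\kappa+\alpha+7)\log L .
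$$
The failure probabilities sum to $O(L^{-2})$, because $\Gamma$ is determined by its $m$ extra pairs and
$$
\sum_\Gamma\rho(\Gamma)^{-(1+\varepsilon)m}\le\sum_{m\le s}\Big(\sum_{v\ne0}(2\|v\|_\infty+1)^{-d(1+\varepsilon)}\Big)^m<\infty .
$$
With (12), this gives (b) with $(1+\varepsilon)^3$ in place of $1+\varepsilon$. That suffices, since $\varepsilon$ is arbitrary. ∎

### 5.3 Proofs of Theorems 1 and 2

Choose $B$ with $3^d\rho_n\le N_n^B$ for large $n$. We treat the windows with $M/2<N_n\le M$ together, for $M$ a power of two. Failure probabilities of order $(\log M)^{-2}$, summed over the dyadic blocks, give the bound required in the definition of high probability. Write $W=W_n$ and $N=N_n$.

*Proof of Theorem 2.* We have $\ell_n(\Gamma)-\ell_n(\Gamma_0)\le G_W(\Gamma)$ and
$$
\Delta:=a^{|\Gamma|}-a^{|\Gamma_0|}\ge\tfrac34a^{|\Gamma|}.
$$
With $C$ from Theorem 6(a), choose $s$ such that $C(j+1)^4\le\frac34c_*a^j$ for all $j>s$. Part (a) then proves the claim when $|\Gamma|>s$.

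When $|\Gamma|\le s$, write $|\Gamma_0|=2g$ and $|\Gamma|=2g+2m$. Then
$$
c_*\Delta=2a^{2g}\sum_{j=0}^{m-1}a^{2j}\ge(g+1)m(m+1)\ge(g+m+1)m=\big(|\Gamma|/2+1\big)m,
$$
and the claim follows from part (b). ∎

*Proof of Theorem 1.* For each pair $\pm v$ in $\Gamma_0$, fix a sign of $v$ and a configuration $w^*$ on $\Gamma_0\setminus\{v\}$ such that altering coordinate $v$ changes some value of $q$ by at least $\theta_0$. By Lemma 1, with high probability each of these configurations occurs at no fewer than $cN$ sites of $W$. We also apply Theorem 6(a) to the windows $W$ and to their translates $W+v$, for $v\in\Gamma_0$.

Let $\Gamma$ omit the pair $\pm v$, and put
$$
T=\big(\Gamma\cup\Gamma_0\cup(v+\Gamma_0)\big)\setminus\{0,v\},\qquad S_1=T\cup\{v\},\qquad S_2=(T\cup\{0\})-v .
$$
Then $\Gamma\subseteq T$. Both $S_1$ and $S_2$ are templates containing $\Gamma_0$, of size at most $|\Gamma|+2s_0$ and radius at most $3r_n$. They may reach unobserved sites, which is harmless because they enter only the analysis.

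For an observed context $w\in A^T$, let $p(b,b')$ be the empirical law of $(X_i,X_{i+v})$ over the sites $i\in W$ with that context. Let $p_1,p_2$ be its marginals. Given $w$, the function $q$ specifies a kernel $K_1(b\mid b')$ for $X_i$ given $X_{i+v}$, and a kernel $K_2(b'\mid b)$ for $X_{i+v}$ given $X_i$. Let $\delta(w)^2$ be the sum of the Kullback–Leibler divergences of $p$ from the three laws
$$
K_1(b\mid b')p_2(b'),\qquad p_1(b)K_2(b'\mid b),\qquad p_1(b)p_2(b').
$$
By the definitions,
$$
\sum_wN_W(w)\delta(w)^2=G_W(S_1)+G_{W+v}(S_2)+\big(\ell_W(S_1)-\ell_W(T)\big). \tag{13}
$$

By Pinsker's inequality, each of the three laws is within total variation distance $\delta=\delta(w)$ of $p$. The second gives $p_2(b')\ge q_0-\delta$ for all $b'$. The first and third give
$$
p_2(b')\,|K_1(b\mid b')-p_1(b)|\le2\delta .
$$
If $w$ extends $w^*$, then $|K_1(b\mid b')-p_1(b)|\ge\theta_0/2$ for some $b,b'$. Hence $(q_0-\delta)\theta_0\le4\delta$, so $\delta\ge q_0\theta_0/5$. The left side of (13) is therefore at least $c\,\theta_0^2N$.

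Since $\ell_W(\Gamma)\le\ell_W(T)$ and $\ell_W(S_1)-\ell_W(\Gamma_0)\le G_W(S_1)$, we get
$$
\ell_W(\Gamma)-\ell_W(\Gamma_0)\le-c\,\theta_0^2N+2G_W(S_1)+G_{W+v}(S_2).
$$
By Theorem 6(a), the two gains total at most $Ca^{|\Gamma|}\log\log N+C(|\Gamma|+1)^4\log N$. Finally,
$$
(|\Gamma|+1)^4\log N\le(|\Gamma|+1)^8+\log^2N\le Ca^{|\Gamma|}+\log^2N. \qquad∎
$$

## A Appendix

*Proof of Lemma 1.* A greedy choice gives at least $|V|/\sigma^2$ sites of $V$ whose translates $i+S$ are disjoint. Given any collection of other letters, a letter takes each value with probability at least $q_0$. Revealing the translates in turn shows that $N_V(w)$ stochastically dominates a binomial variable with mean at least $\mu$. Chernoff's bound gives the first claim.

For the second, split $V$ into $\sigma$ classes that are $S$-free. Given the letters outside a class, its contribution to $D_V(w,b)$ is a sum of at most $|V|$ independent centered variables, each with range at most one. Apply Hoeffding's inequality and a union bound. ∎

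*Proof of Lemma 2.* We first show that
$$
\psi(y)\le(1+\varepsilon)\psi(x)+C_\varepsilon(y-x)^2,\qquad x,y\in[-1,1/q_0]. \tag{14}
$$
The function $\psi(x)/x^2$ extends to a positive continuous function on this interval. So there is $\eta>0$ such that $|y-x|\le\eta|x|$ implies $\psi(y)\le(1+\varepsilon)\psi(x)$. If instead $|y-x|>\eta|x|$, then $\psi(y)\le y^2\le(1+1/\eta)^2(y-x)^2$.

For each $(w,b)$, apply (14) with $y=D_W/e_W$ and $x=D_V/e_W$, and multiply by $e_W$. Since $\psi$ is convex, $\psi(0)=0$ and $e_W\ge e_V$, we have $e_W\psi(D_V/e_W)\le e_V\psi(D_V/e_V)$. Sum over $(w,b)$, using (4) and $e_W\ge q_0N_V(w)$. ∎

*Proof of Theorem 3.* Write $W=W_n$ and $N=N_n$. By hypothesis there is $\tau'\in(0,1)$ such that, for large $n$, the penalty of every candidate $\{v,-v\}$ exceeds that of $\emptyset$ by at most $2\tau'\log\rho_n$. Fix $\tau\in(\tau',1)$. By Theorem 4, $G_W(\emptyset)$ is bounded in probability. It therefore suffices to find, with probability tending to one, a candidate with
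$$
G_W(\{v,-v\})\ge(2\tau-o(1))\log\rho_n .
$$

Let $\mathcal V$ be the set of offsets with positive odd first coordinate and $\|v\|_\infty\le r_n/\log r_n$. Then $|\mathcal V|=\rho_n^{1-o(1)}$, and all these offsets have norm $o(n)$. Choose $\varphi:A\to\mathbb R$ with mean zero and variance one under the uniform law. Put
$$
Y_i=\varphi(X_i),\qquad\eta_{v,i}=Y_i(Y_{i+v}+Y_{i-v}),\qquad T_v=\sum_{i\in W}\eta_{v,i}.
$$

Call a site even or odd according to its first coordinate. Then
$$
T_v=\sum_{j\text{ even}}g_{v,j}Y_j,\qquad g_{v,j}=\sum_\pm Y_{j\pm v}\big(\mathbf 1_W(j)+\mathbf 1_W(j\pm v)\big).
$$
The vector $g_v$ depends only on the odd letters, has bounded entries, and has $O(N)$ nonzero entries. The bounded differences inequality and a union bound show that, with probability tending to one, uniformly over distinct $v,v'\in\mathcal V$,
$$
\|g_v\|_2^2=(4+o(1))N,\qquad|\langle g_v,g_{v'}\rangle|\le\sqrt N\log N,\qquad\sum_{i\in W}\eta_{v,i}^2=(2+o(1))N . \tag{15}
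$$

Condition on odd letters satisfying the first two estimates, and set
$$
z=\sqrt{\frac{\tau\log\rho_n}{2N}},\qquad F_v=\prod_{j\text{ even}}(1+zg_{v,j}Y_j),\qquad Q_v=\sum_{j\text{ even}}g_{v,j}^2Y_j^2 .
$$
For large $n$, $F_v$ is the density of a product law $P_v$ for the even letters. Under $P_v$, the means of $T_v$ and $Q_v$ are $(4+o(1))zN$ and $(4+o(1))N$, and both variances are $O(N)$. Since $z^2N\to\infty$, there is $\delta_n\to0$ such that the events
$$
E_v=\{|T_v-4zN|\le\delta_nzN,\ \ |Q_v-4N|\le\delta_nN\}
$$
satisfy $P_v(E_v)\to1$ uniformly.

On $E_v$,
$$
\log F_v=zT_v-\tfrac12z^2Q_v+O(z^3N)=(\tau+o(1))\log\rho_n .
$$
For $v\ne v'$,
$$
E[F_vF_{v'}]=\prod_j(1+z^2g_{v,j}g_{v',j})\le e^{z^2\langle g_v,g_{v'}\rangle}\le1+o(1).
$$
Hence $R=\sum_vF_v\mathbf 1_{E_v}$ satisfies
$$
ER=(1-o(1))|\mathcal V|,\qquad ER^2\le|\mathcal V|\rho_n^{\tau+o(1)}+(1+o(1))|\mathcal V|^2=(1+o(1))|\mathcal V|^2 .
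$$
By the Cauchy–Schwarz inequality, $P(R>0)\to1$. Removing the conditioning, we find that with probability tending to one, (15) holds and some $v\in\mathcal V$ has $T_v\ge(4-\delta_n)zN$.

For this $v$, evaluate the pseudo-likelihood at the kernel $a^{-1}\{1+2z\varphi(b)(Y_{i+v}+Y_{i-v})\}$. This gives
$$
G_W(\{v,-v\})\ge2zT_v-2z^2\sum_{i\in W}\eta_{v,i}^2-O(z^3N)\ge(4-o(1))z^2N=(2\tau-o(1))\log\rho_n. \qquad∎
$$
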